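\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{3$d$ Quantum Gravity Partition Function at All Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 1-loop exactness of 3-dimensional gravity around thermal flat space has been checked in the metric formulation up to 3 loops. Here, we prove it to all orders, with the same Feynman rules. We first show that, for every $L\geq 2$, the sum of the 1-particle irreducible $L$-loop vacuum integrands of gravitons and ghosts reduces to zero upon relabeling loop momenta and discarding scaleless terms. This alone does not settle the question, because terms that vanish at $d=3$ can multiply poles. We therefore also prove that, after ultraviolet renormalization and with an infrared cutoff $\mu$, the $L$-loop free energy density is bounded by $\mu^2$ times a power of $\log\mu$, and so vanishes when the cutoff is removed. The same holds for all graviton vertex functions at zero momentum. The cancellation follows from BRST symmetry, the Poincar\'e lemma and dimensional analysis, and no diagram has to be evaluated.
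\end{abstract}

\maketitle

\section{Introduction}
\label{sec:I}

Pure gravity in three dimensions is expected to have a 1-loop exact partition function. For zero cosmological constant the expectation goes back to Witten \cite{Witten88,Witten89}, who observed that the first-order action is linear in the dreibein, so that no connected diagram with two or more loops can be drawn. A second line of argument rests on asymptotic symmetries. Around Anti-de Sitter (AdS) space the partition function should be a Virasoro character \cite{MW,GMY}, and around flat space the 1-loop determinant was identified in \cite{BGMO} with a character of the Bondi-Metzner-Sachs (BMS) group. Exactness has since been derived \cite{Cotler,SimonYu} for the boundary theory obtained by Hamiltonian reduction of the Chern-Simons action \cite{MR}. None of these arguments deals with the Feynman expansion of the metric formulation, which has infinitely many vertices and whose diagrams need not vanish separately. In that expansion the 2-loop term is zero \cite{BOF,Leston}, and Leston, Goya, P\'erez-Nadal, Passaglia and Giribet \cite{Leston} found that at 3 loops nine diagrams, all proportional to one sum-integral, add up to zero. Goya, Leston and Passaglia \cite{GLP} repeated the 3-loop computation in $d$ dimensions, obtained an overall factor $d-3$, and left open the problem of explaining the cancellation diagrammatically. To our knowledge, 3 loops is the highest order reached so far. In this paper we prove the cancellation at every order.

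The classical equivalence between gravity and $BF$ theory, which is known to extend to ghosts and antifields \cite{CSS}, does not suffice for this purpose. The metric theory is not renormalizable by power counting. Its regulator lives at $d\neq3$, where the equivalence fails and gravitons propagate, so the failure may be multiplied by poles. In addition, the static modes on $\mathbb{R}^2\times S^1$ are massless 2-dimensional fields, which makes individual diagrams infrared divergent. For these reasons we prove two statements. The first, equation (\ref{result1}), is an identity among integrands, and extends the computation of \cite{Leston} to all loops. The second, equation (\ref{result2}), says that the renormalized free energy itself vanishes.

Several of our tools are borrowed. The final counting of legs is Witten's. The relation between the linearized metric complex and the de Rham complex is described in \cite{Eastwood}. The finite-range effective actions, their master equation, and the treatment of parameters by means of differential forms are due to Costello and Gwilliam \cite{Costello,CG}. The inductive bounds follow the method of \cite{Polchinski,KKS}. It is also known that the local counterterms of pure 3$d$ gravity can be removed by field redefinitions \cite{Witten88,Anselmi3d}. What we add is a normal form for the entire renormalized finite-range action, including its finite nonlocal part, and a proof that passing to this form does not change the free energy once the infrared cutoff is removed.

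In section \ref{sec:II} we set up the Feynman rules, rewrite the de Donder propagator in convenient variables, and state what we use about renormalization. In section \ref{sec:III} we formulate the two results, derive the normal form, and prove both of them. There we also discuss the origin and the limitations of the factor $d-3$. We conclude in section \ref{sec:IV}.

\section{Perturbation theory}
\label{sec:II}

\subsection{Feynman rules}

We work in Euclidean signature on $M_\beta=\mathbb{R}^2\times S^1_\beta$ and write $g_{ab}=\delta_{ab}+h_{ab}$. The coupling is absorbed in $h_{ab}$, so that the weight is $e^{-S/\hbar}$ with $\hbar\equiv\kappa^2=32\pi G$. Including the ghost $c^a$ and the antifields $h^{*ab}$, $c^*_a$ \cite{BV}, the action is
\begin{equation}
S=\int d^dx\,\Big[-2\sqrt{g}\,R+(\mathcal{L}_cg_{ab})\,h^{*ab}+(c^b\partial_bc^a)\,c^*_a\Big]\equiv S_0-U\,,
\label{action}
\end{equation}
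where total derivatives are dropped and $S_0$ is the quadratic part. To fix the gauge we take $f_a=\partial^bh_{ab}-\frac12\partial_ah^b_{\ b}$, add $\int f_af^a$ to the action, and substitute $h^*=\frac{\delta}{\delta h}\int\bar c^af_a$ and $c^*=0$. Then $U$ yields the graviton vertices and the cubic Faddeev-Popov vertex used in \cite{Leston,GLP}. The graviton propagator is
\begin{equation}
\langle h_{ab}h_{mn}\rangle=\frac{\hbar}{2k^2}\Big(\delta_{am}\delta_{bn}+\delta_{an}\delta_{bm}-\frac{2}{d-2}\,\delta_{ab}\delta_{mn}\Big)\,,
\end{equation}
and the ghost propagator is proportional to $\hbar\,\delta^{ab}/k^2$. We regard a ghost line as a contraction of $c$ with $h^*$, and collect both contractions in a kernel $\hbar P(k)$. Antifields are also allowed as external legs.

Some notation will let us handle all diagrams at once. For a graded symmetric, translation invariant kernel $C$, let $\partial_C$ be the second-order functional derivative that contracts two legs with $C$. Let $\{F,G\}_C$ be the part of $\partial_C(FG)$ in which a leg of $F$ is contracted with a leg of $G$. The connected amputated diagrams with vertices $U$ and lines $C$ are generated by
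\begin{equation}
W[C,U]=\hbar\log\big(e^{\hbar\partial_C}e^{U/\hbar}\big)\,.
\end{equation}
The vertex functions of a functional are its Taylor coefficients in momentum space, with the overall delta function removed. In particular, the one with no legs is a density. A term proportional to $\hbar^L$ with $n$ legs has \emph{order}
\begin{equation}
N=2L+n-2\,,
\end{equation}
which is its power of $\kappa$ in canonical normalization. All vertices have $N\geq1$, and the order of a connected diagram is the sum of the orders of its vertices. Each order thus contains finitely many diagrams.

Let $K$ be the constant kernel that pairs each field with its antifield, so that $\{\cdot,\cdot\}_K$ is the antibracket up to a sign. The linearized BRST differential is $Q=-\{S_0,\cdot\}_K$. Gauge invariance is expressed by $Q^2=0$ and
\begin{equation}
QU+\tfrac12\{U,U\}_K=0\,.
\label{cme}
\end{equation}
We let $Q$ act on kernels through the graded commutator, $[Q,\partial_C]=\partial_{QC}$. In components, $(QC)(\phi,\phi')=\pm C(Q\phi,\phi')\pm C(\phi,Q\phi')$. The Ward identity of the free theory is
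\begin{equation}
QP=K\qquad(k\neq0)\,.
\label{ward}
\end{equation}
If $K$ is used to view $P$ as an operator, (\ref{ward}) says that its anticommutator with $Q$ is the identity. This amounts to the familiar formulae $f_a(\mathcal{L}_c\delta)=\nabla^2c_a$ and $2R^{\rm lin}_{ab}=-\nabla^2h_{ab}+\partial_af_b+\partial_bf_a$, together with their transposes. From the definition of $QC$ we also have, for $C$ even and $K'$ odd,
\begin{equation}
e^{\hbar\partial_C}\,(Q+\hbar\partial_{K'})=(Q+\hbar\partial_{K'-QC})\,e^{\hbar\partial_C}\,.
\label{conj}
\end{equation}

\subsection{Auxiliary variables}
\label{sec:aux}

In this subsection $d=3$. We enlarge the free theory by variables that decouple, and leave the interaction as it is. On vector-valued forms define $(J\alpha)^a=\epsilon_{abc}\,\dd x^b\wedge\alpha^c$. This operator anticommutes with the exterior derivative $\dd$, and it maps 1-forms bijectively onto 2-forms. The linearized first-order action, with translation ghost $\xi$ and rotation ghost $\lambda$, is
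\begin{equation}
\tilde S_0=\int\Big[4\,e^a\wedge\dd\omega^a+2\,\omega^a\wedge(J\omega)^a+(\dd\xi+J\lambda)^a\wedge e^{*a}+\dd\lambda^a\wedge\omega^{*a}\Big]\,.
\end{equation}
We introduce new variables $h,v,u,c,\lambda'$ through
\begin{equation}
e^a=\tfrac12h_{ab}\,\dd x^b+(Jv)^a\,,\qquad \omega=u-J^{-1}\dd e\,,\qquad \xi=c\,,\qquad \lambda=\lambda'+\tfrac12\,{\rm curl}\,c\,.
\end{equation}
This linear map and its inverse are differential operators. We extend it to the antifields by the inverse transpose, so that it preserves the antibracket. One finds $Qh_{ab}=\partial_ac_b+\partial_bc_a$, $Qv=\lambda'$ and $Qu=0$. Completing the square in $\omega$, which is the usual elimination of the spin connection, gives
\begin{equation}
\tilde S_0=S_0[h,c,h^*,c^*]+\int\big[2\,u^a\wedge(Ju)^a+\lambda'^av^*_a\big]\,.
\end{equation}
Therefore, on functionals of the metric variables $h,c,h^*,c^*$, the $Q$ and $K$ of the enlarged theory act as the original ones. We keep the same symbols for them.

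Now we arrange the variables in two forms of mixed degree,
\begin{equation}
\bA=(\lambda,\,\omega,\,e^*,\,\xi^*)\,,\qquad \bB=(\xi,\,e,\,\omega^*,\,\lambda^*)\,,
\end{equation}
whose $p$-form components $\bA_p$, $\bB_p$ have ghost number $1-p$. The kernel $K$ pairs $\bA_p$ with $\bB_{3-p}$. After rescaling the components by numerical constants,
\begin{equation}
Q\bA=\dd\bA\,,\qquad Q\bB=\dd\bB+J\bA\,.
\label{QAB}
\end{equation}
We write $Q=Q_\dd+Q_J$ for the derivative and algebraic parts. We assign mass dimensions $[\bA_p]=p$ and $[\bB_p]=p-1$, so that $c,h,h^*,c^*$ have dimensions $-1,0,2,3$. With derivatives counted, $Q$ preserves dimension and every term in the Lagrangian (\ref{action}) has dimension 2. For a vertex function with $n_A$ legs of type $\bA$, $n_B$ legs of type $\bB$ and ghost number ${\rm gh}$, the dimensions of the legs add up to
\begin{equation}
\Delta=n_A-{\rm gh}\,.
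\label{Delta}
\end{equation}

We claim that the de Donder kernel $P$ extends to the enlarged set of variables in such a way that
\begin{equation}
QP=K\,,\qquad P(\bA,\bA)=0\,,
\label{noAA}
\end{equation}
and that each entry $P(\phi,\phi')$ is a polynomial divided by $k^6$, homogeneous of degree $[\phi]+[\phi']-2$. To see this, let $H=\dd^\dagger/k^2$ and consider the following operators on the pair $(\bA,\bB)$:
\begin{equation}
Q=\begin{pmatrix}\dd&0\\ J&\dd\end{pmatrix},\qquad P_0=\begin{pmatrix}H&0\\ -HJH&H\end{pmatrix}.
\end{equation}
From $\dd H+H\dd=1$ and $\dd J+J\dd=0$ one gets $QP_0+P_0Q=1$. Hence the symmetrized kernel of $P_0$, which is the Landau gauge propagator, obeys (\ref{noAA}). Let $P'$ be its restriction to the metric variables. Then $Q(P-P')=0$. Applying the operator $P$ to one leg of $P-P'$ and symmetrizing, we obtain from (\ref{ward}) a homogeneous kernel $\Xi$, with denominator $k^6$, such that $P-P'=Q\Xi$. The ghost numbers of the two legs of $\Xi$ add up to 1, so its only entry is $\Xi(c,h)$. We extend it by declaring that its only entry in the variables $\bA,\bB$ is $\Xi(\xi,e)=\frac12\Xi(c,h)$. Both $\xi$ and $e$ belong to $\bB$, and $Q\bA$ does not involve $\bB$, so $Q\Xi$ has no $\bA$ leg. Thus $P_0+Q\Xi$ obeys (\ref{noAA}) and restricts to the de Donder kernel, as claimed.

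From now on $P$ denotes this extension. Since the interaction depends only on the metric variables, no Feynman diagram has changed.

\subsection{Renormalization}
\label{sec:ren}

We take from the literature the renormalization theorem for general gauge theories \cite{VT,Anselmi94,GW} in dimensional regularization \cite{BM}. It provides a bare interaction $U_{\rm b}=U+\mathcal{O}(\hbar)$ that is local at each order, is $O(d)$ invariant, satisfies (\ref{cme}) in $d$ dimensions, and cancels all ultraviolet poles at $d=3$. These include the poles that multiply operators vanishing at $d=3$, such as the Gauss-Bonnet term. As the propagators contain no mass, the counterterm proportional to $\hbar^L$ has dimension $L+2$. The finite parts of the counterterms may be chosen freely as long as these properties hold. We set the subtraction scale to one.

It is useful to integrate out short distances first. Let $\chi(r)$ be smooth, equal to 1 near $r=0$ and to 0 for $r\geq1$, with $\int_0^1r^2\chi'dr=\int_0^1r^4\chi'dr=0$. Let $P_\ell$ be obtained from the de Donder kernel by multiplying the scalar Green function, the Fourier transform of $1/k^2$, by $\chi(|x|/\ell)$. At $d=3$,
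\begin{equation}
P_\ell=\big(1-\rho(\ell k)\big)P\,,\qquad K_\ell\equiv K-QP_\ell=\rho(\ell k)K\,,\qquad \rho(k)=-\int_0^1dr\,\chi'(r)\cos(|k|r)\,.
\label{Pl}
\end{equation}
We use the same formulae for the enlarged set of variables. The function $\rho$ is entire in $k^2$ and decreases rapidly for real $k$, and $1-\rho$ is divisible by $k^6$. By the Paley-Wiener theorem, $P_\ell$ is supported in $|x|\leq\ell$, while $K_\ell$ and $\ell\partial_\ell P_\ell$ are smooth functions supported in the same ball.

On the metric variables $P_\ell$ coincides with $P$ near $x=0$ and is smooth elsewhere, so it requires the same counterterms. Hence
\begin{equation}
U_\ell=\lim_{d\to3}W[P_\ell,U_{\rm b}]
\end{equation}
exists on $\mathbb{R}^3$. It has three properties.

(i) \emph{Finite range.} At each order, its position space kernels are translation invariant distributions that vanish when two legs are farther apart than a fixed multiple of $\ell$. This holds because the diagrams are connected and each line has length at most $\ell$.

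(ii) \emph{Scaling.} Its $L$-loop vertex functions are finite sums of the form
\begin{equation}
\ell^{\,\Delta-L-2}\sum_jF_j(\ell k_1,\dots,\ell k_n)\,(\log\ell)^j\,,\qquad F_j(-k)=(-1)^\Delta F_j(k)\,.
\label{scaling}
\end{equation}
The power follows from dimensional analysis, the logarithms are left by the cancellation of poles, and the last relation expresses the symmetry $x\to-x$.

(iii) \emph{Master and flow equations.} It satisfies
\begin{equation}
(Q+\hbar\partial_{K_\ell})\,e^{U_\ell/\hbar}=0\,,\qquad \big(\ell\partial_\ell-\hbar\partial_{\ell\partial_\ell P_\ell}\big)\,e^{U_\ell/\hbar}=0\,.
\label{qme}
\end{equation}
Indeed, $\partial_KU_{\rm b}$ is the integral of a polynomial, which vanishes in dimensional regularization. Together with (\ref{cme}) this gives $(Q+\hbar\partial_K)e^{U_{\rm b}/\hbar}=0$, and (\ref{conj}) yields the first equation. The second follows by differentiating the definition of $W$. Contracting finite vertex functions with a smooth, rapidly decreasing kernel produces no poles. Both equations therefore survive the limit $d\to3$, with 3-dimensional indices and momenta. For the same reason, $W[P_\ell+C,U_{\rm b}]\to W[C,U_\ell]$ for any such kernel $C$.

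This is all we need from renormalization theory. In particular, the explicit counterterms play no role.

\section{All-loop partition function}
\label{sec:III}

\subsection{Partition function}

We write $\log Z=\sum_L\hbar^{L-1}S^{(L)}_{\rm eff}$. We will prove that $S^{(L)}_{\rm eff}$ vanishes for all $L\geq2$, in two senses.

The first concerns integrands. Let $\cI_L(k_1,\dots,k_L)$ be the sum of the integrands of all 1-particle irreducible (1PI) $L$-loop vacuum diagrams built from $U$, with their symmetry factors and with the tensor algebra done at $d=3$. It belongs to the space of rational functions whose denominators are products of squares of nonzero integer combinations of the $k_i$. For $R$ in this space, we write $R\sim0$ if $R$ is a finite sum of terms of two kinds:
\begin{itemize}
\item[(a)] differences $R'(Mk)-R'(k)$, where $M\in GL(L,\mathbb{Z})$ relabels the loop momenta;
\item[(b)] functions that are polynomial in one of the loop momenta.
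\end{itemize}
Relabelings preserve the Matsubara sums and the measure, and terms of kind (b) are scaleless. We will show that
\begin{equation}
\cI_L\sim0\qquad\text{for all }L\geq2\,.
\label{result1}
\end{equation}

The second concerns the value of the diagrams. Let $\sigma(k)$ be any smooth radial function equal to 1 for $|k|\leq\frac12$ and to 0 for $|k|\geq1$, and multiply every propagator by $1-\sigma(k/\mu)$. Let $S^{(L)}_{\rm eff}(\mu)$ be the limit $d\to3$ of the sum of all connected $L$-loop vacuum diagrams on $M_\beta$, counterterms included. Reducible diagrams vanish, because they contain a line with zero momentum. We will show that
\begin{equation}
\frac{\big|S^{(L)}_{\rm eff}(\mu)\big|}{{\rm Vol}(M_\beta)}\;\leq\;c_L\,\mu^2\,\big(1+|\log\beta\mu|\big)^{p_L}\qquad\text{for all }L\geq2\,,\quad 0<\mu\leq1/\beta\,,
\label{result2}
\end{equation}
where $c_L$ and $p_L$ do not depend on $\mu$. Notice that the theory is brought to $d=3$ before the infrared cutoff is removed.

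\subsection{Normal form of the action}
\label{sec:normal}

We call a term \emph{triangular} if its power $L$ of $\hbar$ and its number of $\bB$ legs satisfy
\begin{equation}
L+n_B\leq1\,,
\end{equation}
and we denote by $\cT$ the span of such terms. None of our kernels has an $\bA\bA$ entry, so every line absorbs at least one $\bB$ leg. A connected diagram with $n_V$ triangular vertices and $n_E$ lines has $L=\sum_iL_i+n_E-n_V+1$ and $n_B\leq\sum_in_{B,i}-n_E$, where the sums run over the vertices. It is therefore triangular too. If it had $n_A=0$, its order would be $2L+n_B-2\leq0$, which is impossible. Hence
\begin{equation}
\text{triangular vertices produce no connected diagram with }n_A=0\,.
\label{count}
\end{equation}
This is the counting of \cite{Witten89}. Our task is to bring $U_\ell$ into $\cT$ by canonical transformations.

We first merge the two equations (\ref{qme}). Let $\eta$ be an anticommuting constant of ghost number 1, and define
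\begin{equation}
\hat Q=Q+\eta\,\ell\partial_\ell\,,\qquad \hat K=K-\hat QP_\ell=K_\ell-\eta\,\ell\partial_\ell P_\ell\,,\qquad \cD=\hat Q+\hbar\partial_{\hat K}\,.
\end{equation}
Since $\hat Q\hat K=0$ and $\partial_{\hat K}$ is odd, $\cD^2=0$. Equations (\ref{qme}) become $\cD e^{U_\ell/\hbar}=0$, that is,
\begin{equation}
\cD U_\ell+\tfrac12\{U_\ell,U_\ell\}_{\hat K}=0\,.
\label{mc}
\end{equation}
Let $\cF_N$ be the space of expressions $F'+\eta F''$, where $F'$ and $F''$ are functionals of $\bA,\bB$ of order $N$ with properties (i) and (ii). The kernel $\hat K$ is smooth, has range $\ell$ and scales like $P$. Thus $\cD$ preserves $\cF_N$, and the bracket maps $\cF_N\times\cF_{N'}$ into $\cF_{N+N'}$. Both operations preserve $\cT$. The main step of the proof is the implication
\begin{equation}
F\in\cF_N\,,\quad \cD F\in\cT\qquad\Longrightarrow\qquad F+\cD X\in\cT\ \text{ for some }X\in\cF_N\,.
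\label{acyclic}
\end{equation}

To prove it, we begin with the simpler differential $\cD_0=Q_\dd+\eta\,\ell\partial_\ell$, which preserves $L$, $n_A$ and $n_B$. A functional with $n$ legs is the pairing of a distribution with the differential form
\begin{equation}
\Phi=\bA^{a_1}(x_1)\wedge\dots\wedge\bB^{a_n}(x_n)
\end{equation}
on $\mathbb{R}^{3n}$. By (\ref{QAB}), $Q_\dd$ acts on $\Phi$ as the exterior derivative of $\mathbb{R}^{3n}$. Consider the contraction of the $n$ points to their center of mass $\bar x$,
\begin{equation}
\varphi_s:\ x_i\mapsto\bar x+s\,(x_i-\bar x)\,,\qquad 0\leq s\leq1\,.
\end{equation}
Viewing $\varphi$ as a map from $[0,1]\times\mathbb{R}^{3n}$ to $\mathbb{R}^{3n}$, the Poincar\'e lemma gives
\begin{equation}
\Theta\,\Phi=\int_0^1ds\;\iota_{\partial_s}\varphi^*\Phi\,,\qquad \dd\,\Theta+\Theta\,\dd=1-\varphi_0^*\,.
\end{equation}
The maps $\varphi_s$ commute with translations, permutations of the points, dilatations and $x\to-x$, and they do not increase the distances between the points. The rescaling of fields according to their dimensions acts on $\Phi$ as the pullback, up to a factor that depends only on $n_B$. Consequently, $\Theta$ and $\varphi_0^*$ induce by transposition operators $\Theta$ and $\pi$ on functionals, which preserve (i) and (ii) and commute with $\ell\partial_\ell$. With the usual sign rule for the transpose of an odd operator,
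\begin{equation}
Q_\dd\Theta+\Theta Q_\dd=1-\pi\,.
\label{poincare}
\end{equation}
For $n=0$ we set $\Theta=0$ and $\pi=1$. Finite range is essential here, since it is what allows the distribution to be paired with $\Theta\Phi$ and $\varphi_0^*\Phi$, which do not decay in the relative positions.

In $\pi F$ all the fields sit at the same point and carry no derivatives:
\begin{equation}
\pi F=\hbar^L\int_{\mathbb{R}^3}w_{a_1\dots a_n}(\ell)\wedge\bA^{a_1}\wedge\dots\wedge\bB^{a_n}\,.
\label{ultralocal}
\end{equation}
By translation invariance $w$ is a constant form, so $Q_\dd\pi=\pi Q_\dd=0$. The form degrees of the legs in (\ref{ultralocal}) add up to at most 3. Hence
\begin{equation}
\Delta\leq3-n_B\,,\qquad\text{and so}\qquad \Delta-L-2\leq1-(L+n_B)\,.
\label{crux}
\end{equation}
For a term that is not triangular, (\ref{scaling}) and (\ref{crux}) show that $w(\ell)$ is a strictly negative power of $\ell$ times a polynomial in $\log\ell$. On such functions $\ell\partial_\ell$ is invertible. Thus, for $L+n_B\geq2$, we have
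\begin{equation}
\cD_0\hat\Theta+\hat\Theta\,\cD_0=1\,,\qquad \hat\Theta=\Theta+\frac{\partial}{\partial\eta}\,(\ell\partial_\ell)^{-1}\pi\,.
\label{homotopy}
\end{equation}

The remainder $\cD-\cD_0=Q_J+\hbar\partial_{\hat K}$ strictly lowers $n_B$ and does not raise $L+n_B$. Given $F$ as in (\ref{acyclic}), let $F_{\rm top}$ consist of those non-triangular terms of $F$ with the largest $n_B$. The condition $\cD F\in\cT$ implies $\cD_0F_{\rm top}=0$, and so $F_{\rm top}=\cD_0\hat\Theta F_{\rm top}$ by (\ref{homotopy}). Then $F-\cD\hat\Theta F_{\rm top}$ satisfies the same hypothesis, and its non-triangular terms have smaller $n_B$. After finitely many repetitions none is left. This proves (\ref{acyclic}), with $X$ of ghost number one less than $F$.

We can now construct the normal form. An element $X\in\cF_N$ of ghost number $-1$, with $N\geq1$, generates the canonical transformation
\begin{equation}
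\partial_tU(t)=\cD X+\{U(t),X\}_{\hat K}\,,\qquad 0\leq t\leq1\,.
\label{canonical}
\end{equation}
At each order the solution is a polynomial in $t$ with properties (i) and (ii). The equation is equivalent to $\hbar\,\partial_te^{U(t)/\hbar}=(\cD\circ X+X\circ\cD)\,e^{U(t)/\hbar}$. The operator on the right commutes with $\cD$, so (\ref{mc}) is preserved.

Suppose that a solution of (\ref{mc}) is triangular at all orders below $N$, and let $F$ be its part of order $N$. At order $N$ the bracket in (\ref{mc}) involves only lower orders, so $\cD F\in\cT$. Choose $X$ as in (\ref{acyclic}). The transformation (\ref{canonical}) leaves the lower orders unchanged and replaces $F$ by $F+\cD X\in\cT$. Starting at $N=1$, we conclude that \emph{for every $N_0$, a finite chain of transformations (\ref{canonical}) makes $U_\ell$ triangular through order $N_0$.}

There is also a classical version of this statement. Replace $\cF_N$ by the local, $\ell$-independent functionals with $L=0$ and dimension 2, and replace $\cD$ and $\hat K$ by $Q$ and $K$. The operator $\Theta$ preserves locality, since it preserves support on the diagonal. A term (\ref{ultralocal}) now has $\Delta=2$, so (\ref{crux}) gives $\pi=0$ for $n_B\geq2$, and (\ref{poincare}) takes the place of (\ref{homotopy}). The same induction gives a finite chain of local transformations
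\begin{equation}
\partial_tU(t)=QX+\{U(t),X\}_K
\label{classical}
\end{equation}
that preserve (\ref{cme}) and make $U$ triangular through any given order.

\subsection{Cancellation of the integrands}
\label{sec:integrands}

Consider one step (\ref{classical}) of the classical chain. Let $\Gamma$ be the sum of the 1PI integrands built from $U(t)$, with any external legs, all at zero momentum. Let $Y$ be the analogous sum with exactly one vertex $X$. Single vertices count as 1PI diagrams, and we work modulo the relation $\sim$. This relation is compatible with products of functions of independent loop momenta. We claim that
\begin{equation}
\partial_t\Gamma\sim QY+\{\Gamma,Y\}_K\,,
\label{nielsen1}
\end{equation}
which is an identity of Nielsen's type \cite{Nielsen}.

By $[Q,\partial_P]=\partial_K$, acting with $Q$ on the external legs of a diagram equals the sum of all ways of acting with $Q$ on one vertex, plus all ways of replacing one line $P$ by $K$. On the vertices we use $QU=-\frac12\{U,U\}_K$ and $QX=\partial_tU-\{U,X\}_K$. The term $\partial_tU$ produces $\partial_t\Gamma$. The brackets produce, with a minus sign, all diagrams with one $K$ line joining two different vertices that become 1PI when this line is shrunk to a point. In such a diagram no $P$ line is a bridge. So either the diagram is 1PI, or the $K$ line is its only bridge.

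The diagrams of the first type cancel against those obtained by replacing $P$ by $K$, up to the choice of loop momenta, which is rule (a). Those of the second type add up to $-\{\Gamma,Y\}_K$. The only diagrams left have a $K$ line with both ends on the same vertex. They are polynomial in the momentum of that line and drop out by rule (b). This proves (\ref{nielsen1}).

Let $V$ be the part of $\Gamma$ with $n_A=0$. At zero momentum $Q$ reduces to $Q_J$, which always leaves an $\bA$ leg, so $QY$ does not contribute to $\partial_tV$. In the bracket, $K$ joins an $\bA$ leg to a $\bB$ leg. If the $\bA$ leg belongs to $\Gamma$, that factor has $\Delta=1$ by (\ref{Delta}). An $L$-loop integrand is homogeneous of degree $2-2L-\Delta$, so this factor is odd under $k_i\to-k_i$ and vanishes by rule (a). If the $\bA$ leg belongs to $Y$, the factor $\Gamma$ is $V$. Therefore
\begin{equation}
\partial_tV\sim\{V,Y\}_K\big|_{n_A=0}\,.
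\end{equation}
At order $N$, the right-hand side involves $V$ only at lower orders. At the end of the chain $V=0$, by (\ref{count}). Induction on $N$ then gives $V\sim0$ along the whole chain, and in particular for the Einstein-Hilbert vertices at its beginning. The term of $V$ with no legs and $L\geq2$ loops is $\cI_L$, so we have proven (\ref{result1}). For $L=3$ this is the cancellation found in \cite{Leston}.

\subsection{Higher dimensions}
\label{sec:higherd}

Equation (\ref{result1}) also constrains the integrand $\cI_L^{(d)}$ in $d$ dimensions. The latter is a function of the products $k_i\cdot k_j$, with coefficients that are rational in $d$ and regular at $d=3$. Averaging over $O(3)$, we may take all the terms of kinds (a) and (b) in (\ref{result1}) to be functions of the $k_i\cdot k_j$ as well, and then read them in $d$ dimensions. The relations among scalar products of 3-dimensional vectors are generated by the $4\times4$ minors $G_m$ of the matrix $k_i\cdot k_j$ \cite{Weyl}. Hence
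\begin{equation}
\cI^{(d)}_L\sim(d-3)\,R_0+\sum_mG_m\,R_m\,,
\label{evanescent}
\end{equation}
with rational functions $R_0$, $R_m$ of the same class, regular at $d=3$. For $L=3$ there are no such minors, which explains the overall factor $d-3$ found in \cite{GLP}.

This factor does not by itself imply a vanishing limit. For example, one of the 3-loop master integrals of \cite{GLP}, called $K_2$ there, has integrand $(k_1\cdot k_2)^2/(k_1^4k_2^2k_3^2)$. Let $\int_k=\beta^{-1}\sum_{k_\tau}\int d^{d-1}k/(2\pi)^{d-1}$. Near $d=3$, the sum over images gives $\int_k1/k^2\simeq[2\pi\beta(d-3)]^{-1}$ and $\int_kk_\tau^2/k^2\simeq-\zeta(3)/(\pi\beta^3)$. For spatial indices, integration by parts gives $\int_kk_ik_j/k^4=\frac12\delta_{ij}\int_k1/k^2$. It follows that
\begin{equation}
\int_{k_1,k_2,k_3}\frac{(k_1\cdot k_2)^2}{k_1^4k_2^2k_3^2}=\frac{2-d}{2}\Big(\int_k\frac1{k^2}\Big)^2\int_k\frac{k_\tau^2}{k^2}\simeq\frac{\zeta(3)}{8\pi^3\beta^5\,(d-3)^2}\,,
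\end{equation}
whereas the coefficient of this integral in equation (21) of \cite{GLP} has only a simple zero. The pole is infrared in origin, and at higher loops ultraviolet poles must be considered as well. This is why (\ref{result2}) needs its own proof.

\subsection{Renormalized free energy}
\label{sec:IR}

Fix $N_0\geq2L-2$ and work through order $N_0$. Take the chain of transformations (\ref{canonical}) and set $\eta=0$, so that $\cD=Q+\hbar\partial_{K_\ell}$. We define all functionals on $M_\beta$ by restricting their vertex functions to Matsubara frequencies. We fix $\ell$ so small that no diagram of $U_\ell$ can wind around the thermal circle, and that $\beta-\ell$ exceeds the range of every functional in the chain. The thermal images of $P_\ell$ and $K_\ell$ then never contribute. Thus $U_\ell$ is also the short-distance action on $M_\beta$, and both the master equation and (\ref{canonical}) remain true there.

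The part of the propagator that remains to be included is
\begin{equation}
C_\mu=\big(1-\sigma(k/\mu)\big)P-P_\ell=\big(\rho(\ell k)-\sigma(k/\mu)\big)P\,,\qquad K_\mu\equiv K_\ell-QC_\mu=\sigma(k/\mu)\,K\,.
\end{equation}
The kernel $C_\mu$ is smooth in $k$ and rapidly decreasing. For each step of the chain we now define $\Gamma$ and $Y$ by
\begin{equation}
e^{\Gamma/\hbar}=e^{\hbar\partial_{C_\mu}}e^{U(t)/\hbar}\,,\qquad Y\,e^{\Gamma/\hbar}=e^{\hbar\partial_{C_\mu}}\big(X\,e^{U(t)/\hbar}\big)\,.
\end{equation}
By (i), the vertex functions of $U(t)$ and $X$ are smooth, with polynomially bounded derivatives. Hence all sum-integrals converge absolutely. The vertex functions of $\Gamma$ and $Y$ are smooth in the spatial momenta, polynomial in $t$, and have parity $(-1)^\Delta$. At the beginning of the chain, $\Gamma$ generates the renormalized diagrams of the metric theory with cutoff $\mu$, and its $L$-loop term with no legs is $S^{(L)}_{\rm eff}(\mu)/{\rm Vol}(M_\beta)$.

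With a dot denoting $\mu\partial_\mu$, the definitions give the flow equations
\begin{equation}
\dot\Gamma=\hbar\partial_{\dot C_\mu}\Gamma+\tfrac12\{\Gamma,\Gamma\}_{\dot C_\mu}\,,\qquad \dot Y=\hbar\partial_{\dot C_\mu}Y+\{\Gamma,Y\}_{\dot C_\mu}\,.
\label{flow}
\end{equation}
Applying (\ref{conj}) to the master equation and to $\hbar\,\partial_te^{U(t)/\hbar}=\cD(Xe^{U(t)/\hbar})$ gives the exact counterpart of (\ref{nielsen1}),
\begin{equation}
\partial_t\Gamma=QY+\hbar\partial_{K_\mu}Y+\{\Gamma,Y\}_{K_\mu}\,.
\label{nielsen2}
\end{equation}
The kernels $\dot C_\mu$ and $K_\mu$ are supported in $|k|\leq\mu$. For $\mu\leq1/\beta$ they involve only the zero Matsubara frequency, so these equations close on vertex functions with static momenta. We restrict to those.

Let $\Lambda$ stand for any expression of the form $c\,(1+|\log\beta\mu|)^p$, with $c$ and $p$ independent of $\mu$, $t$ and the momenta. We call a functional \emph{bounded} if each of its vertex functions $F$ obeys
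\begin{equation}
\big|\partial_k^\alpha F(k_1,\dots,k_n;\mu)\big|\leq\mu^{2-\Delta-|\alpha|}\,\Lambda\qquad\text{for}\quad|k_1|,\dots,|k_n|\leq\mu\leq1/\beta\,,
\label{bound}
\end{equation}
for every multi-index $\alpha$ in the independent momenta. We will prove that $\Gamma$ and $Y$ are bounded along the whole chain. Two observations are needed.

First, for $C=\dot C_\mu$ or $C=K_\mu$, the operations $\partial_C$ and $\{\cdot,\cdot\}_C$ preserve boundedness. The contracted momentum is at most $\mu$, so (\ref{bound}) applies to each factor. The entry $C(\phi,\phi')$ is of size $\mu^{\delta-2}$, with $\delta=[\phi]+[\phi']$, and each derivative acting on it costs $1/\mu$. A loop integral $\beta^{-1}\int d^2k$ supplies $\mu^2$. The powers of $\mu$ in the two operations are therefore
\begin{equation}
\mu^2\,\mu^{\delta-2}\,\mu^{2-\Delta-\delta-|\alpha|}\qquad\text{and}\qquad\mu^{\delta-2}\,\mu^{4-\Delta-\delta-|\alpha|}\,,
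\end{equation}
and both equal $\mu^{2-\Delta-|\alpha|}$.

Second, let $F$ be a vertex function of $\Gamma$ or $Y$, and suppose that $\dot F$ obeys (\ref{bound}). By (\ref{Delta}), we have $\Delta=n_A$ for $\Gamma$ and $\Delta=n_A+1$ for $Y$, so there are three cases.
\begin{itemize}
\item If $\Delta+|\alpha|\geq2$, we integrate $\partial^\alpha_k\dot F$ from $1/\beta$ down to $\mu$ at fixed momenta. The initial value is bounded by a constant and the exponent in (\ref{bound}) is not positive. Thus $\partial_k^\alpha F$ obeys (\ref{bound}), with at most one more logarithm.
\item If $\Delta+|\alpha|=1$, then $\partial_k^\alpha F$ vanishes at zero momenta by parity. The mean value theorem and the previous case give (\ref{bound}).
\item If $\Delta=|\alpha|=0$, then $|\dot F(0;\mu)|\leq\mu^2\Lambda$, so $V(t)=\lim_{\mu\to0}F(0;\mu)$ exists. Integrating from $0$ to $\mu$ and using the previous case, we get $|F(k;\mu)-V(t)|\leq\mu^2\Lambda$.
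\end{itemize}
The only possible obstructions to boundedness are thus the constants $V(t)$. They occur only in the vertex functions of $\Gamma$ with $n_A=0$.

We now proceed by induction on $N$ and, at fixed $N$, on the number of loops $L$. In the equations (\ref{flow}) for given $(N,L)$, the right-hand sides contain only terms with $(N,L-1)$ and terms of order below $N$. These are bounded by the induction hypothesis, and they are absent in the first step. By the two observations, the $(N,L)$ part of $Y$ is bounded, and so is that of $\Gamma$ up to the constants $V(t)$.

To show that these constants vanish, we evaluate (\ref{nielsen2}) on a vertex function $F$ of $\Gamma$ with $n_A=0$, at zero momenta. As before, $QY$ does not contribute. The other two terms involve only earlier steps of the induction, so they are bounded. Hence
\begin{equation}
|\partial_tF(0;\mu)|\leq\mu^2\Lambda\,.
\end{equation}
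Integrating over $t$ and letting $\mu\to0$, we see that $V(t)$ is constant along the whole chain. At its end the vertices are triangular and $C_\mu$ has no $\bA\bA$ entry, so (\ref{count}) gives $F=0$ identically. Thus $V(t)=0$ throughout, which completes the induction.

At the beginning of the chain, the bound (\ref{bound}) for the term with no legs is precisely (\ref{result2}). Therefore,
\begin{equation}
\lim_{\mu\to0}\ \frac{S^{(L)}_{\rm eff}(\mu)}{{\rm Vol}(M_\beta)}=0\qquad\text{for all }L\geq2\,.
\end{equation}
Graviton legs are components of $e$ and have dimension zero, so the same bound holds for every renormalized $n$-graviton function at zero momenta, for all $n\geq1$ and $L\geq1$. In particular, the tadpole and the static thermal mass of the graviton vanish at every order.

\section{Conclusions}
\label{sec:IV}

We have proven that the thermal partition function of 3-dimensional gravity around flat space, computed in the metric formulation and in de Donder gauge, receives no contribution at any order beyond 1 loop. The cancellation holds among the integrands, as found at 3 loops in \cite{Leston}, and it survives ultraviolet renormalization and the removal of an infrared cutoff. The proof also identifies the mechanism asked for in \cite{GLP}. In three dimensions the linearized BRST differential is an exterior derivative plus an algebraic term, so a closed interaction of finite range can be contracted to a point. By (\ref{crux}), what remains is compatible with dimensional analysis only if $L+n_B\leq1$, and such vertices cannot form a vacuum diagram with two or more loops.

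Our only input from renormalization theory was the standard theorem quoted in section \ref{sec:ren}, through properties (i)--(iii). The result is therefore independent of the finite parts of the counterterms. It also holds if arbitrary parity-even higher-curvature terms are added to the action and treated perturbatively, since a term with $2m$ derivatives, $m\geq2$, is a finite counterterm with $L=2m-2$.

As in \cite{Leston,GLP}, we have considered the part of $\log Z$ proportional to the volume, at zero angular potential. We make no claim about the opposite order of limits, in which $\mu\to0$ is taken at $d\neq3$. With an angular potential, the BMS character \cite{BGMO} is not proportional to the volume, and our infrared estimates do not control corrections to it. That case and thermal AdS would require a separate treatment of the boundary conditions.

\end{document}
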